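\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\KP}{\mathbf{KP}}
\newcommand{\EU}{\mathbf{EU}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\E}{\mathbin{\mathsf{E}}}
\newcommand{\Eo}{\mathbin{\mathsf{E}_0}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Dec}{Dec}
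\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{On the unprovability of the effective Ulm--type dichotomy
for analytic equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The effective Ulm--type dichotomy says that a $\Sigma^1_1$ equivalence
relation on reals either continuously embeds $\Eo$ or has a parameter--free
$\Delta_1$ reduction to equality of countable binary sequences. It holds in
the Solovay model and in every set generic extension of $\rL$. We prove that
it is not a theorem of $\ZFC$, provided the existence of $0^\#$ is consistent.

One $\Sigma^1_1$ relation is a counterexample whenever $0^\#$ exists and some
real lies in no transitive model of $\ZFC$. No parameter which has a sharp
repairs the failure. The version with arbitrary real parameters remains open.

The proof hides a square sequence of $\rL[0^\#]$ in a structure whose
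countable initial segments are generic over $\rL$, in such a way that
nonstandard continuations of the structure reveal $0^\#$.
\end{abstract}

\section*{Introduction}

Ulm classified countable abelian $p$-groups by sequences of countable ordinal
length. Hjorth and Kechris \cite{hk} discovered that invariants of this kind
play the same role for analytic equivalence relations as real invariants play
for Borel ones: under suitable hypotheses, the Vitali relation is the only
obstruction to their existence.

The known proofs have two steps. First, if the Vitali relation does not embed
in a given analytic relation, one assigns to each real a complete invariant of
length $\om_1$. This works in $\ZFC$ \cite{hk,k-lin}. Then the invariant is
replaced by one of countable length. For general analytic relations the second
step has always needed an additional assumption, and two opposite kinds of
assumption suffice: that the universe is very far from $\rL$, or that it is
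very close to $\rL$. This suggests that no assumption should be necessary. We
show that the second step can fail in between.

\subsection*{Notation}

Reals are elements of $2^\om$, and $\Eo$ is eventual equality of reals. A
function $U$ \emph{reduces} an equivalence relation $\E$ to $\mathsf F$ if
$x\E y\iff U(x)\mathbin{\mathsf F}U(y)$ for all $x,y$. An \emph{Ulm
classification} of $\E$ is a reduction of $\E$ to equality on $2^{<\om_1}$.

A set is $\Sigma_1^{\HC}(p)$ if it is $\Sigma_1$ definable from $p$ over the
hereditarily countable sets. A $\Sigma_1^{\HC}(p)$ function defined on all
reals is $\Delta_1^{\HC}(p)$, or equivalently $\Delta^1_2(p)$ in the codes.
All pointclasses are lightface unless a parameter is displayed. Transitive
models are sets. We consider the following statement.
\begin{description}
\item[$\EU$:] Every $\Sigma^1_1$ equivalence relation on reals continuously
embeds $\Eo$ or has a $\Delta_1^{\HC}$ Ulm classification.
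\end{description}
Its \emph{boldface version} allows arbitrary, possibly different, real
parameters in the relation and in the classification.

\subsection*{The main theorem}

The background consists of the following results.
\begin{description}
\item[\textsl{Borel relations}.] A Borel equivalence relation embeds $\Eo$ or
is Borel reducible to equality of reals (Harrington, Kechris, and Louveau
\cite{hkl}).

\item[\textsl{Large universes}.] The Ulm--type dichotomy holds for all
analytic relations if every real has a sharp, and outright for those whose
classes are Borel (Hjorth and Kechris \cite{hk}). Friedman and
Veli\v{c}kovi\'c \cite{fv} replaced sharps by a weaker hypothesis concerning
weakly compact cardinals.

\item[\textsl{Generic universes}.] $\EU$ and its relativizations hold in the
Solovay model (Kanovei \cite{k-sol}), and whenever every real is set generic
over $\rL$ (Kanovei \cite{k-gen}).
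\end{description}
Whether the dichotomy is provable in $\ZFC$ was asked in \cite{hk} and again
in \cite{k-sol,k-gen}; see also \cite{k-lin}. For the effective form the answer
is negative.

\begin{theorem}\label{main}
There is a $\Sigma^1_1$ formula which, provably in $\ZFC$, defines an
equivalence relation $\E$ on reals with the following properties.
\begin{enumerate}
\item[\rm(I)] $\Eo$ is not Borel reducible to $\E$.
\item[\rm(II)] Suppose that some real belongs to no transitive model of
$\ZFC$, and let $p$ be a real such that $p^\#$ exists. Then $\E$ has no
$\Delta_1^{\HC}(p)$ Ulm classification. Neither has it a $\Delta_1^{\HC}(p)$
reduction to any equivalence relation on reals whose classes are Borel.
\end{enumerate}
\end{theorem}

The last clause covers isomorphism of countable structures, and all orbit
relations of Polish group actions.

\begin{corollary}\label{cor}\
\begin{enumerate}
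\item If $\ZFC+{}$``\,$0^\#$ exists'' is consistent, then $\EU$ is independent
of $\ZFC$. Moreover, no $\Sigma^1_3$ sentence consistent with that theory
implies $\EU$.
\item Suppose that $\rV=\rL[0^\#]$ and that $0^\#$ lies in no transitive model
of $\ZFC$. Then $\E$ has a $\Delta_1^{\HC}(p)$ Ulm classification if and only
if $\rV=\rL[p]$.
\item If every real has a sharp, then $\E$ has no Ulm classification which is
$C$-measurable in the codes.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\rV=\rL[p]$, then choosing the $<_{\rL[p]}$-least member of each class
gives a $\Delta_1^{\HC}(p)$ classification of any $\Sigma^1_1$ relation. In
particular $\EU$ holds in $\rL$.

1. Work in a universe with $0^\#$ in which the given $\Sigma^1_3$ sentence is
true. Let $r$ code $0^\#$ and a witness to the sentence. If $r$ lies in a
transitive model of $\ZFC$, pass to the least one; this preserves true
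$\Pi^1_2$ statements. Now Theorem \ref{main} applies with $p=0$.

2. If $0^\#$ exists and $0^\#\notin\rL[p]$, then $p^\#$ exists (Paris
\cite{paris}). Apply (II).

3. Let $p$ code such a classification. Evaluation of codes of $C$-sets is
absolute for transitive models of $\ZFC^-$. So in the least transitive model
of $\ZFC$ containing $p^\#$ the code defines a $\Delta_1^{\HC}(p)$ Ulm
classification of $\E$, contrary to (II).
\end{proof}

\emph{Remark 1.} The problem in \cite{k-sol,k-gen} is worded for the boldface
version, although the proofs there give the effective one. We do not settle
the boldface version. It is true in the universe of item 2, but for $\E$ it is
witnessed there only by parameters which construct every set. Theorem
\ref{main} shows that a proof in $\ZFC$, if there is one, cannot define the
invariants from the parameter of the relation, as the proofs in
\cite{k-sol,k-gen} do.

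\emph{Remark 2.} Every real set generic over $\rL[p]$ has a sharp if $p$ does.
Hence countable ordinals may be allowed as additional parameters in (II).

\emph{Remark 3.} Nonstandard models were used on the positive side of the
problem in \cite{fv}, following Hjorth \cite{h-thin}. Building a generic filter
in $\om$ steps between consecutive indiscernibles is a standard device; see
\cite{bjw,f-book}. Stanley \cite{stanley} used combinatorial sequences to
build, in $\rL[0^\#]$, generic trees which do not construct $0^\#$. Our
descending sequences are a variant of the walks of Todor\v{c}evi\'c \cite{tod}.

\subsection*{Plan of the exposition}

\begin{description}
\item[\textit{Section \ref{appr}}:] Theorem \ref{main} is reduced to the
existence of certain towers of ordered structures.
\item[\textit{Section \ref{ladd}}:] A square sequence is turned into a system
of ladders which approaches the standard cut of a nonstandard model from above.
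\item[\textit{Section \ref{tow}}:] The ladders are copied to the
indiscernibles and surrounded by generic material. This defines the towers.
\item[\textit{Section \ref{dec}}:] A nonstandard tower reveals infinitely many
indiscernibles, hence the sharp.
\item[\textit{Section \ref{gen}}:] The standard levels of the tower are
generic, hence do not reveal the sharp.
\end{description}

\section{Approach to the main theorem}\label{appr}

\subsection{Nonstandard models}

Our theory $\KP$ includes Infinity and the full Foundation scheme. A
\emph{nonstandard model} is a countable ill-founded $\om$-model $M$ of $\KP$.
Its well-founded part, identified with a transitive set, is admissible. We
write $\mu$ for the height of this part and call the ordinals below $\mu$
\emph{standard}. There is no least nonstandard ordinal. We use the following
well-known facts; see \cite{barwise}.
\begin{enumerate}
\item[(N1)] (Overspill.) An $M$-definable property of all standard ordinals
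holds for all ordinals below some nonstandard one. So an $M$-definable class
of ordinals is cofinal in $\mu$ iff it is \emph{coinitial}, that is, has
arbitrarily small nonstandard members. If a set $X\in M$ of ordinals is
cofinal in $\mu$, then $\otp X$ is nonstandard and the limit points of $X$ are
cofinal in $\mu$.
\item[(N2)] Every real $x$ lies in a nonstandard model with $\mu=\om_1^x$.
(This follows from the Gandy basis theorem.)
\item[(N3)] If a linear order lies in an admissible set of height $\mu$, then
its maximal well-ordered initial segment has type at most $\mu$.
\end{enumerate}

\subsection{Towers}

A \emph{structure} is a linear order with additional relations, in a fixed
countable language. Let $W(\gN)$ be the maximal well-ordered initial segment
of a structure $\gN$. We call $\gN$ \emph{ill-ordered} if $W(\gN)\ne\gN$. Two
structures have the \emph{same germ} if they have isomorphic ill-ordered
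initial segments. Well-ordered structures are identified with their copies on
ordinals.

\begin{theorem}\label{towers}
There are countable structures $\gA_\alpha(z)$, for reals $z$ and
$\alpha<\om_1$, and a partial map $\Dec$ from ill-ordered structures to reals,
with the following properties.
\begin{enumerate}
\item[\rm(T1)] If $\alpha<\beta$, then $\gA_\alpha(z)$ is an initial segment
of $\gA_\beta(z)$ and the difference has a least element. Unions are taken at
limits. The map $(z,\alpha)\mapsto\gA_\alpha(z)$ is a $\Sigma$-operation of
$\KP$. The existence and the value of $\Dec(\gN)$ depend only on the germ of
$\gN$, and are computed from $\gN$ and $W(\gN)$ by a $\Sigma$-operation of
$\KP$.
\item[\rm(T2)] All $\gA_\alpha(z)$ are well-ordered iff $z=p^\#$ for some real
$p$ and $z$ lies in no transitive model of $\ZFC$. In this case $p$ is
determined by $\bigcup_\alpha\gA_\alpha(z)$.
\item[\rm(T3)] If $z=p^\#$ is as in {\rm(T2)}, then each $\gA_\alpha(z)$ lies
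in a generic extension $\rL[p][G]\subseteq\rV$ by a poset which is countable
in $\rV$.
\item[\rm(T4)] Let $z$ lie in a nonstandard model $M$, and let $\gA_\alpha(z)$
be well-ordered for all standard $\alpha$. Then $\Dec(\gA_T(z)^M)=z$ for every
nonstandard ordinal $T$ of $M$.
\end{enumerate}
\end{theorem}

This is proved in Sections \ref{ladd}--\ref{gen}. In the rest of this section
we derive Theorem \ref{main} from it.

\subsection{The equivalence relation}

Let $\gA(z)=\bigcup_{\alpha<\om_1}\gA_\alpha(z)$, and let $\hgt(z)\le\om_1$ be
the order type of $W(\gA(z))$. For $\theta<\hgt(z)$, let $\gA(z)\res\theta$ be
the initial segment of type $\theta$. Note that $\hgt(z)=\om_1$ iff all
$\gA_\alpha(z)$ are well-ordered.

A real follows its tower for as long as the tower is well-ordered. Then it
decodes a new real from the germ and follows the tower of that real.

\begin{definition}
The \emph{run} of a real $y$ is the following finite or infinite sequence
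$z_0,z_1,\dots$ Put $z_0=y$. Put $z_{n+1}=\Dec(\gA(z_n))$ if this is defined
and $\hgt(\Dec(\gA(z_n)))>\hgt(z_n)$; otherwise the run ends with $z_n$. For
$\theta<\om_1$ let
\[
\varphi_y(\theta)=
\begin{cases}
\gA(z_n)\res\theta&\text{for the least $n$ with }\theta<\hgt(z_n),\\
*&\text{if there is no such }n.
\end{cases}
\]
Define $y\E y'$ iff $\varphi_y=\varphi_{y'}$.
\end{definition}

\begin{lemma}\label{comp}
The map $(y,\theta)\mapsto\varphi_y(\theta)$ is uniformly $\Sigma_1$ over
countable admissible sets, and they are closed under it. If such a set has
height $\mu$ and contains $y$, and $*$ does not occur in $\varphi_y\res\mu$,
then the run of $y$ has a term with $\hgt(z_n)\ge\mu$, and the first such term
lies in the set.
\end{lemma}

\begin{proof}
Given $z$ and $\theta$, try to enumerate the first $\theta+1$ elements of
$\gA_{\theta+1}(z)$ by recursion. This succeeds iff $\theta<\hgt(z)$, and then
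gives $\gA(z)\res\theta$. If it fails, then $\gA_{\theta+1}(z)$ is ill-ordered,
and we obtain $\hgt(z)$ and $W(\gA(z))$, hence $\Dec(\gA(z))$. So
$\varphi_y(\theta)$ is computed by a $\Sigma$-recursion of length at most
$\om$. Similarly, if all $\hgt(z_n)$ are less than $\mu$, then the whole run
and the sequence of these ordinals lie in the admissible set, so $*$ occurs
below $\mu$.
\end{proof}

\begin{lemma}\label{key}
If $\varphi_y$ and $\varphi_{y'}$ agree below $\mu=\om_1^{y\oplus y'}$, then
$y\E y'$.
\end{lemma}

\begin{proof}
If $*$ occurs below $\mu$, both sequences are constant from there on. Suppose
that it does not. Take a nonstandard model $M\ni y,y'$ with standard ordinals
$\mu$. Let $z,z'\in M$ be the terms of the two runs given by Lemma \ref{comp}.
Then $\gA(z)\res\theta=\gA(z')\res\theta$ for all large $\theta<\mu$, hence
for all $\theta<\mu$. By overspill, for some nonstandard $T$ the structures
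$\gA_T(z)^M$ and $\gA_T(z')^M$ have isomorphic initial segments of order type
$T$. So they have the same germ. Let $z^*$ be the common value of $\Dec$ on
them, possibly undefined.

If $\hgt(z)>\mu$, then by (N3) all $\gA_\alpha(z)$, $\alpha<\mu$, are
well-ordered. Hence $z=z^*$ by (T4).

If $\hgt(z)=\mu$, then some $\gA_\alpha(z)$, $\alpha<\mu$, is ill-ordered.
Indeed, otherwise $\gA_\mu(z)$ would be well-ordered of type at least $\mu$,
and it is followed by a least new element. This $\gA_\alpha(z)$ is an initial
segment of both $\gA(z)$ and $\gA_T(z)^M$. Hence $\Dec(\gA(z))=z^*$, or both
are undefined.

In either case, on the interval $[\mu,\om_1)$ the sequence $\varphi_y$ equals
$\varphi_{z^*}$ if $z^*$ is defined and $\hgt(z^*)>\mu$, and is constantly $*$
otherwise. The same is true of $\varphi_{y'}$.
\end{proof}

Thus $\neg\,y\E y'$ is expressed by a $\Sigma_1$ formula over the least
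admissible set containing $y\oplus y'$. By the Spector--Gandy theorem,
\emph{$\E$ is $\Sigma^1_1$}.

\begin{lemma}\label{bound}
For each $\beta<\om_1$ the map $y\mapsto\varphi_y\res\beta$ is Borel. If $X$
is an analytic set of pairs disjoint from $\E$, then there is $\beta<\om_1$
such that $\varphi_y\res\beta\ne\varphi_{y'}\res\beta$ for all $(y,y')\in X$.
\end{lemma}

\begin{proof}
Let $w$ code $\beta$. By Lemma \ref{comp}, each atomic fact about
$\varphi_y\res\beta$ and its negation are $\Pi^1_1(w)$ properties of $y$. This
proves the first claim.

For a linear order $w$ on $\om$, consider the statement: in the least
admissible set containing $w,y,y'$ there is $\theta$ such that
$\varphi_y(\theta)\ne\varphi_{y'}(\theta)$ and $w$ is not isomorphic to an
ordinal $\le\theta$. It is $\Pi^1_1$. For $(y,y')\in X$, by Lemma \ref{key},
its negation says that $w$ is a well-order whose type is at most the first
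point of disagreement of $\varphi_y$ and $\varphi_{y'}$. If these points were
unbounded in $\om_1$, the set of well-orders would be analytic.
\end{proof}

Part (I) of Theorem \ref{main} follows. If $f$ were a Borel reduction of $\Eo$
to $\E$, we could apply the lemma to $\{(f(u),f(v)):\neg\,u\Eo v\}$. Then
$u\mapsto\varphi_{f(u)}\res\beta$ would show that $\Eo$ is smooth, which is
false.

\subsection{Why there is no classification}

We prove part (II). Let $c$ be a real lying in no transitive model of $\ZFC$,
and suppose that $U$ is a $\Sigma_1^{\HC}(p)$ reduction of either kind.

We may assume that $p^\#$ itself lies in no such model. To see this, let
$\langle\cD_n:n<\om\rangle$ be the canonical enumeration, obtained from $p^\#$,
of the dense open subsets of $2^{<\om}$ in $\rL[p]$. Let $s_0$ be empty, and
let $s_{n+1}$ be the least extension of $s_n{}^\frown c(n)$ in $\cD_n$. Then
$g=\bigcup_n s_n$ is Cohen generic over $\rL[p]$, so $(p\oplus g)^\#$ exists.
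A transitive model of $\ZFC$ containing this sharp would contain $g$ and
$p^\#$, hence $c$. Replace $p$ by $p\oplus g$.

Let $x=p^\#$. By (T2), $\varphi_x(\theta)=\gA(x)\res\theta$ for all $\theta$.
We claim that
\begin{equation}\label{constr}
y\E x\ \Longrightarrow\ x\in\rL[y].
\end{equation}
Indeed, $*$ does not occur in $\varphi_y$, so some term $z$ of the run of $y$
has $\hgt(z)=\om_1$. Then $\gA(z)=\gA(x)$, so $z=x$ by (T2). All terms of the
run lie in $\rL[y]$, by the computation in Lemma \ref{comp}.

Let the $\Sigma_1$ formula $\psi(y,s,p)$ define $U(y)=s$. By
L\'evy--Shoenfield absoluteness there is $\alpha<\om_1$ such that $x$ belongs
to the Borel set
\[
B=\{y: p\in\rL_\alpha[y]\text{ and }\rL_\alpha[y]\models\exists s\,\psi(y,s,p)\}.
\]
On $B$ the function $U$ is Borel, with values in $2^{<\alpha}$ or in the reals.
Therefore $B\setminus[x]_{\E}$ is Borel. By Lemma \ref{bound} there is
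$\beta<\om_1$ such that
\begin{equation}\label{nbhd}
y\in B\ \text{ and }\ \varphi_y\res\beta=\varphi_x\res\beta
\end{equation}
implies $y\E x$.

By (T3) and a further collapse, there is a set generic extension
$\rV'\subseteq\rV$ of $\rL[p]$ in which $\alpha$ and $\varphi_x\res\beta$ are
present and hereditarily countable. (The collapse generic exists because
$\om_1$ is inaccessible in $\rL[p]$.) The existence of a real $y$ satisfying
(\ref{nbhd}) is a $\Sigma_1$ statement about these parameters and $p$. It is
true, as $x$ shows. By L\'evy--Shoenfield absoluteness there is such a $y$ in
$\rV'$. Then $p^\#\in\rV'$ by (\ref{constr}). But set forcing over $\rL[p]$
does not add $p^\#$. This contradiction proves (II).

\section{Ladders}\label{ladd}

In this section $z$ is an arbitrary real. We need Jensen's global square
theorem \cite{jensen}, relativized to $z$, in the following form.

\begin{proposition}[Jensen]\label{square}
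There is a $\Sigma_1$ formula $\sigma(z,a,C)$ which, for each real $z$, defines
in $\rL[z]$ a sequence of sets $C_a$, indexed by the singular limit ordinals of
$\rL[z]$, such that:
\begin{enumerate}
\item $C_a$ is closed and unbounded in $a$, and $\otp C_a<a$;
\item if $\delta<a$ is a limit point of $C_a$, then $\delta$ is singular and
$C_\delta=C_a\cap\delta$;
\item if $\rL_\mu[z]$ is admissible and $a$ is singular in it, then
$C_a\in\rL_\mu[z]$ and $\rL_\mu[z]\models\sigma(z,a,C_a)$.
\end{enumerate}
\end{proposition}

Item 3 records the local character of the construction: $C_a$ is obtained by
an explicit recursion from the first level of the hierarchy over which $a$
becomes singular. See \cite{f-simple,fk} for proofs which treat all singular
ordinals in this uniform way.

\subsubsection*{}
\vspace{-2.5em}

\subsection{The schedule}

The set $C_a$ may appear long after stage $a$. To control these delays we use
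only some of the sets $C_a$.

A limit ordinal $a<\beta$ is \emph{seen at} $\beta$ if $\rL_\beta[z]$ contains
$C_\delta$ and a witness to $\sigma(z,\delta,C_\delta)$, both for $\delta=a$
and for every limit point $\delta<a$ of $C_a$. These limit points are then
seen at $\beta$ too. By Proposition \ref{square} and $\Sigma$-collection, a
limit ordinal which is singular in an admissible $\rL_\mu[z]$ is seen before
$\mu$.

We define a partial function $t$ by recursion on stages $\beta$. An ordinal
$\delta\le\beta$ is \emph{alive at} $\beta$ if there is no $e$ with
$e<\delta\le t(e)<\beta$. At stage $\beta$ take the least limit ordinal $a$, if
any, which is seen at $\beta$, alive at $\beta$, and not yet in $\dom t$. Put
$t(a)=\beta$, and say that $a$ is \emph{treated} at stage $\beta$. By
definition,
\begin{equation}\label{frozen}
\text{if $a$ is alive at $\beta$, no ordinal below $a$ is treated at a stage in
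$[a,\beta)$.}
\end{equation}
In that case an ordinal $\delta\le a$ is alive at $a$ iff it is alive at
$\beta$. The set of ordinals alive at $\beta$ is closed. Call $\gamma<\beta$
\emph{clear for} $\beta$ if $\gamma+1$ is alive at $\beta$, that is, if there is
no $e$ with $e\le\gamma<t(e)<\beta$.

\begin{lemma}\label{nest}
If $t(a)<t(a')$, then $a'<a$ or $a'>t(a)$. Thus the intervals $[a,t(a)]$ are
pairwise nested or disjoint. For every $\gamma<\beta$ there is
$\gamma'\ge\gamma$ which is clear for $\beta$ and equals either $\gamma$ or
$t(a)$ for some $a\le\gamma$.
\end{lemma}

\begin{proof}
The first claim holds because $a'$ is alive at $t(a')$. It follows that, among
the intervals containing $\gamma$, the left end decreases as the right end
increases. So there are finitely many of them. Let $\gamma'$ be the largest of
their right ends below $\beta$, or $\gamma$ if there is none. An interval
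$[e,t(e)]$ with $e\le\gamma'<t(e)<\beta$ would contain $\gamma$, by nestedness,
contrary to the choice of $\gamma'$.
\end{proof}

\subsection{The ladders and their targets}

For a treated ordinal $a$, the \emph{ladder} $D_a$ is obtained from
$\{\gamma\in C_a:\gamma>\otp C_a\}$ by replacing each $\gamma$ with the least
ordinal $\ge\gamma$ which is clear for $a$. Thus $D_a$ is cofinal in $a$, and
\begin{equation}\label{short}
\otp D_a<\min D_a .
\end{equation}

\begin{lemma}\label{coh}
Let $a$ be treated, and let $\delta<a$ be a limit point of $D_a$. Then $\delta$
is treated, $t(\delta)<a$, and $D_\delta$ agrees with $D_a$ on a final segment
of $\delta$.
\end{lemma}

\begin{proof}
The ordinal $\delta$ is a limit point of $C_a$, so it is seen at $t(a)$. It is
a limit of ordinals alive at $a$, so it is alive at $a$, and at $t(a)$ by
(\ref{frozen}). By the minimality of $a$ it was treated before stage $t(a)$,
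hence before stage $a$ by (\ref{frozen}). As $\delta$ is alive at $a$, an
ordinal below $\delta$ is clear for $\delta$ iff it is clear for $a$. Finally,
$C_\delta=C_a\cap\delta$.
\end{proof}

Let $Z_\beta$ be the set of limit ordinals below $\beta$ which are alive at
$\beta$. Let $R_\beta$ consist of the members of $Z_\beta$ not treated before
$\beta$. For $\gamma\in a\setminus D_a$ put $\gamma'=\min(D_a\setminus\gamma)$
and define the \emph{target}
\[
e_a(\gamma)=
\begin{cases}
\text{the largest limit point of }R_{\gamma'+1}&
  \text{if it exists and exceeds }\gamma,\\
\max(Z_{\gamma'+1}\cup\{0\})&\text{otherwise.}
\end{cases}
\]
It depends only on $\gamma$ and $\gamma'$, and $e_a(\gamma)\le\gamma'<a$.

All these definitions are $\Sigma$-recursions available in $\KP$. To make them
total in every model of $\KP$, we use least witnesses, and the value
$\emptyset$ when a required object does not exist.

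\subsection{Approaching the cut}

\begin{lemma}\label{cut}
Let $z$ lie in a nonstandard model $M$, and suppose that
$\rL_\beta[z]\not\models\ZFC$ for all standard $\beta$. With the schedule
computed in $M$, at least one of the following holds.
\begin{enumerate}
\item[\rm(a)] For every nonstandard $T$ there is a standard $a$ such that
$t(a)$ is nonstandard and less than $T$.
\item[\rm(b)] For every nonstandard $T$ there are nonstandard ordinals
$a_0>a_1>\cdots$, treated before $T$, such that for each $n$ and all
sufficiently large standard $\gamma$ we have $\gamma\notin D_{a_n}$ and
$e_{a_n}(\gamma)=a_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a limit ordinal $T$ \emph{complete} if every limit ordinal singular in
$\rL_T[z]$ is seen before $T$. Since $\rL_\mu[z]$ is admissible, complete
ordinals are cofinal in $\mu$: apply $\Sigma$-collection and iterate $\om$
times. So they are coinitial.

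Let $T$ be standard and complete. Every $a\in R_T$ is regular in $\rL_T[z]$.
Otherwise $a$ would be seen at some stage before $T$, at which either $a$ or a
smaller ordinal would be treated, contrary to $a\in R_T$. If a limit point $a$
of $R_T$ belonged to $R_T$, it would be inaccessible in $\rL_T[z]$, and
$\rL_a[z]$ would satisfy $\ZFC$. Hence
\begin{equation}\label{noinacc}
\text{every limit point of $R_T$ below $T$ belongs to $Z_T\setminus R_T$.}
\end{equation}
By overspill, (\ref{noinacc}) holds for all complete $T$ below some nonstandard
ordinal. We may assume that the preceding facts of this section also hold below
that ordinal, and we work there.

Suppose that (a) fails. It suffices to prove (b) for a nonstandard complete $T$
so small that no standard ordinal is treated at a nonstandard stage before $T$.
By Lemma \ref{nest}, the ordinals alive at $T$ are cofinal in $\mu$. So $Z_T$ is
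cofinal in $\mu$ and coinitial, by (N1). We define a nonempty collection
$Y\subseteq Z_T\setminus R_T$ of nonstandard ordinals.

\emph{Case 1: $R_T$ is coinitial.} Then its limit points are coinitial too, by
(N1). Let $Y$ consist of the nonstandard limit points of $R_T$ below $T$.

\emph{Case 2: otherwise.} Let $Y$ consist of the nonstandard members of $Z_T$
which lie below all nonstandard members of $R_T$.

Let $a\in Y$. By (\ref{short}) and (N1), $D_a$ is not cofinal in $\mu$. So for
all large standard $\gamma$ the ordinal $\gamma'=\min(D_a\setminus\gamma)$ is
the same, and is nonstandard. Now $\gamma'+1$ is alive at $a$, hence at $T$.
By (\ref{frozen}),
\[
Z_{\gamma'+1}=Z_T\cap(\gamma'+1),\qquad R_{\gamma'+1}=R_T\cap(\gamma'+1).
\]
In Case 1 the largest limit point of $R_{\gamma'+1}$ is nonstandard, and it is
the target. In Case 2 this limit point is standard, if it exists. So for large
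standard $\gamma$ the target is $\max Z_{\gamma'+1}$, which is nonstandard. In
both cases $e_a(\gamma)$ is eventually a fixed member of $Y$ below $a$.
Iterating gives (b).
\end{proof}

\section{The towers}\label{tow}

\subsection{Systems and the forcing}

Let $p$ be a real. In this subsection ``inaccessible'' refers to $\rL[p]$, and
$\theta$ is inaccessible or $0$.

A \emph{system on} $\theta$ assigns to each inaccessible $\kappa\le\theta$ a
\emph{label} $\ell(\kappa)\in[\kappa,\theta)\cup\{\infty\}$ and a function
$A_\kappa:\kappa\to\kappa$. It need not lie in $\rL[p]$. The label is the time
at which $A_\kappa$ is made public. The \emph{span} of $\kappa$ is the interval
$[\kappa,\ell(\kappa)]$ if $\ell(\kappa)\ne\infty$, and is empty otherwise.

A \emph{symbol for} $\kappa$ is a pair $(0,v)$ or $(1,v)$ with $v<\kappa$. The
first means ``write $v$'' and the second means ``copy $A_v$''. Precisely, for
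$\xi<\kappa$ we put $\val_\kappa(\xi,(0,v))=v$ and
\[
\val_\kappa(\xi,(1,v))=
\begin{cases}
A_v(\xi)&\text{if $v$ is inaccessible, $\xi<v$, and }\ell(v)<\kappa,\\
0&\text{otherwise.}
\end{cases}
\]
A \emph{word for} $\kappa$ is a sequence $w\in\rL[p]$ of such symbols, of length
less than $\kappa$. It is \emph{correct} if
$A_\kappa(\xi)=\val_\kappa(\xi,w(\xi))$ for all $\xi\in\dom w$.

\begin{definition}
A condition in $P_\theta$ is a function $q\in\rL[p]$ whose domain is a set of
inaccessibles $\le\theta$, bounded below every inaccessible. To each
$\kappa\in\dom q$ it assigns a label in $[\kappa,\theta)\cup\{\infty\}$ and a
word for $\kappa$. We put $r\le q$ if $\dom q\subseteq\dom r$, the condition $r$
keeps the labels and end-extends the words of $q$, and the span of each
$\kappa\in\dom r\setminus\dom q$ is disjoint from $\dom q$.

The condition $q$ is \emph{true} in a system on $\theta$ if its labels are those
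of the system, its words are correct, and the span in the system of each
$\kappa\notin\dom q$ is disjoint from $\dom q$.
\end{definition}

If $q$ and $r$ are both true, and $r$ extends $q$ in domain and in words, then
$r\le q$. Any inaccessible $\le\theta$ can be added to the domain of a
condition, with label $\infty$. For inaccessible $\theta$ the poset $P_\theta$
has size $\theta$ in $\rL[p]$.

For $\nu<\theta$ let $Q(\nu,\theta)$ consist of the conditions with domain
contained in $(\nu,\theta]$. In $\rL[p]$, every decreasing sequence in
$Q(\nu,\theta)$ of length at most $\max(\nu,\om)$ has a lower bound, obtained by
taking unions.

Suppose that two conditions have the same domain, labels, and lengths of words.
Replacing the corresponding initial segments of words is then an isomorphism,
in $\rL[p]$, between the cones below them. We call it \emph{overwriting}.

\subsection{Blueprints}

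We use the standard theory of sharps; see \cite[\S9]{kanamori}. A
\emph{blueprint} is a complete consistent theory $z$, identified with a real, in
the language $\{\in,\dot p,c_1,c_2,\dots\}$, with the following properties. It
contains $\ZFC+\dot p\subseteq\om+\rV=\rL[\dot p]$. It says that the $c_n$ are
increasing indiscernible inaccessible cardinals and that
$\rL_{c_n}[\dot p]\prec\rV$. It contains the usual unboundedness and
remarkability statements. Being a blueprint is an arithmetical property.

For a linear order $\Lambda$ without a last element, $N(z,\Lambda)$ is the model
generated under Skolem terms by indiscernibles of type $z$ indexed by $\Lambda$.
We call them its \emph{generators}. They are cofinal in its ordinals, and
remarkability says:
\begin{enumerate}
\item[(Rem)] If $\bar u<\bar v$ are increasing tuples of generators and
$\tau(\bar u,\bar v)\in\rL_{\min\bar v}[\dot p]$, then the value of the term
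$\tau$ does not change when $\bar v$ is replaced by another increasing tuple of
generators above $\bar u$.
\end{enumerate}
We work in $N=N(z,\alpha+\om)$, with generators $i_\gamma$ for
$1\le\gamma<\alpha+\om$, and we put $i_0=0$. By (Rem), the part of $N$ below
$i_\gamma$ does not change when $\alpha$ increases, up to a canonical
identification, and the sequence $\langle i_\gamma\rangle$ is continuous. The
models are well-founded for all $\alpha<\om_1$ iff $z=p^\#$ for some $p$. In
that case the generators are the Silver indiscernibles of $\rL[p]$.

\subsection{The construction}

Let $z$ be a blueprint. We give inaccessibles $\kappa$ of $N$ labels
$\ell(\kappa)$ and sequences $w_\kappa$ of symbols, of full length $\kappa$.

\emph{Between consecutive generators.} Let $Q_\gamma=Q(i_\gamma,i_{\gamma+1})$,
computed in $N$. Define conditions $k^\gamma_0\ge k^\gamma_1\ge\cdots$ in
$Q_\gamma$. The condition $k^\gamma_0$ has domain $\{i_{\gamma+1}\}$, label
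$\infty$, and the constant word $(0,0)$ of length $i_\gamma$. Let
$k^\gamma_{n+1}$ be the least extension of $k^\gamma_n$, in the canonical
well-order, which belongs to all dense open subsets of $Q_\gamma$ definable in
$\rL_{i_{\gamma+n+2}}[\dot p]$ from parameters in
\[
(i_\gamma+1)\cup\{i_{\gamma+1},\dots,i_{\gamma+n+1}\}.
\]
It exists in $N$ by the closure of $Q_\gamma$. Each $k^\gamma_n$ is a Skolem
term in $i_\gamma,\dots,i_{\gamma+n+1}$. By (Rem), the sequence meets every
dense open subset of $Q_\gamma$ in $N$.

Its union therefore provides $\ell(\kappa)$ and $w_\kappa$ for every
inaccessible $\kappa\in(i_\gamma,i_{\gamma+1}]$. We make one change: we put
$\ell(i_{\gamma+1})=i_{\gamma+1}$. Note that the span of a non-generator
contains no generator.

\emph{At limit generators.} Let $a$ be a limit ordinal. If $a$ is not treated,
put $\ell(i_a)=\infty$. If it is, put $\ell(i_a)=i_{t(a)}$, and for $\gamma<a$
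and $i_\gamma\le\xi<i_{\gamma+1}$ put
\begin{equation}\label{word}
w_{i_a}(\xi)=
\begin{cases}
(1,i_{\gamma+1})&\text{if }\gamma\in D_a,\\
(0,i_{e_a(\gamma)})&\text{if }\gamma\notin D_a.
\end{cases}
\end{equation}

\emph{The functions.} For $\ell(\kappa)\ne\infty$ define $A_\kappa$ by
\begin{equation}\label{eval}
A_\kappa(\xi)=\val_\kappa(\xi,w_\kappa(\xi)).
\end{equation}
Thus the evaluation follows copying instructions through a decreasing sequence
of inaccessibles. If it never stops, which can happen when $N$ is ill-founded,
the value is $0$.

\begin{definition}
Let $o(z)=0$ if $z$ is not a blueprint. Otherwise let $o(z)$ be the least
$\beta$ with $\rL_\beta[z]\models\ZFC$, or $\infty$ if there is none.

Let $\gA_0(z)$ be empty. For $0<\alpha\le o(z)$, let $\gA_\alpha(z)$ be the
ordered set of ordinals of $N$ below $i_\alpha$, with the following relations:
\begin{itemize}
\item $\ell(\kappa)=b$, in the variables $\kappa,b$;
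\item $\ell(\kappa)=b$ and $A_\kappa(\xi)=v$, in the variables $\kappa,b,\xi,v$;
\item for each formula $\psi$, the relation $S_\psi(b,\xi_1,\dots,\xi_m)$ saying
that $\xi_1,\dots,\xi_m<b$ and $\rL_b[\dot p]\models\psi(\xi_1,\dots,\xi_m)$ in
$N$.
\end{itemize}
For $\alpha\ge o(z)$, obtain $\gA_{\alpha+1}(z)$ from $\gA_\alpha(z)$ by
appending a copy of the order $1+\om^*$, with no new instances of the other
relations. Take unions at limits.
\end{definition}

The function $A_\kappa$ is visible in $\gA_\alpha(z)$ only if
$\ell(\kappa)<i_\alpha$, and it copies only functions with labels below
$\kappa$. So $\gA_\alpha(z)$ depends only on the stages of the schedule before
$\alpha$. Satisfaction in $N$ is read off from $z$. The assertions of (T1) about
the towers follow.

So does (T2). If $z$ lies in a transitive model of $\ZFC$, then $o(z)$ is
countable, and the real $p$ is recovered from the relations $S_\psi$ for the
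sentences $n\in\dot p$.

\section{Decoding a germ}\label{dec}

\subsection{Traces}

Let $\gN$ be an ill-ordered structure and $W=W(\gN)$. We define two partial
functions on $\gN\setminus W$:
\begin{itemize}
\item $s_0(b)$ is the largest $v<b$ outside $W$ which is the label of an element
of $W$;
\item $s_1(b)$ is the unique $v<b$ outside $W$ such that, according to $\gN$,
$A_b(\xi)=v$ for all sufficiently large $\xi\in W$.
\end{itemize}
A \emph{trace} is an infinite sequence $b_0>b_1>\cdots$ obtained by iterating
one of these two functions. Its \emph{limit} is the set of sentences
$\psi(c_1,\dots,c_m)$ such that $S_\psi(b_n,b_{n+m},\dots,b_{n+1})$ holds for
all but finitely many $n$.

\begin{definition}
$\Dec(\gN)=z$ if, for all sufficiently small $b\notin W$, the initial segment of
$\gN$ below $b$ has a trace and all its traces have limit $z$.
\end{definition}

This depends only on the germ. A trace is determined by its first term and the
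choice of $s_0$ or $s_1$. So the definition quantifies only over $\om$ and over
finite sequences from $\gN$, with $W$ as a predicate. This completes (T1).

\subsection{Traces consist of generators}

We prove (T4). Let $M$ and $z$ be as stated there. Then $z$ is a blueprint and
no standard $\rL_\beta[z]$ satisfies $\ZFC$. As $\Dec$ depends only on the germ,
we may take $T$ so small that $T\le o(z)^M$ and the facts of Section \ref{ladd}
hold below $T$.

Let $\gN=\gA_T(z)^M$. Since $M$ is an $\om$-model, the underlying model $N$ is
really generated by indiscernibles of type $z$, so (Rem) applies to it. The set
$W$ consists of the ordinals of $N$ below the $i_\gamma$ with standard $\gamma$.

\emph{Every ill-ordered initial segment of $\gN$ has a trace.} The labels
outside $W$ of elements of $W$ are exactly the $i_{t(a)}$ with $a$ standard and
$t(a)$ nonstandard. By Lemma \ref{nest} they decrease as $a$ increases. So in
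case (a) of Lemma \ref{cut} the function $s_0$ is total. In case (b), the
sequence $\langle i_{a_n}:n<\om\rangle$ is an $s_1$-trace, by (\ref{word}).

There are other traces, which start in the generic material. The next lemma
shows that they lead to the same result.

\begin{lemma}\label{noise}
In any trace of an initial segment of $\gN$, all but finitely many terms are
generators.
\end{lemma}

\begin{proof}
The values of $s_0$ are generators, so consider an $s_1$-trace
$\langle b_n\rangle$. Choose standard ordinals $0<\eta_0<\eta_1<\cdots$ with
$b_{n+1}=A_{b_n}(i_{\eta_n})$. Let $J$ consist of finitely many generators from
which $b_0$ is defined, the $\om$ generators following the largest of them, and
all the $i_{\eta_n}$. Then $J$ has order type $\om\cdot2$. Let $\cH$ be its
Skolem hull in $N$. The ordinals of $\cH$ are ordered like
$\gA_{\om\cdot2}(z)$, so they are well-ordered.

\emph{Claim. If $\kappa\in\cH$ is inaccessible and not a generator, and
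$\xi\in\cH$ is below $\kappa$, then $w_\kappa(\xi)\in\cH$.}

Let $i_\gamma<\kappa<i_{\gamma+1}$. Write $\kappa=\tau(\bar u,\bar v)$ with
$\bar u<\kappa<\bar v$ from $J$. By (Rem) we can replace $\bar v$ by the
generators immediately following $\bar u$, and by indiscernibility $\kappa$ is
still below them. So $i_\gamma$ is the last member of $\bar u$, or $\gamma=0$.
The symbol $w_\kappa(\xi)$ is read from some $k^\gamma_n$. Hence it is a term in
members of $J$ which are at most $i_\gamma$, and in generators above $i_\gamma$.
It lies in $\rL_{i_{\gamma+1}}[\dot p]$, so by (Rem) the latter generators can be
replaced by members of $J$. This proves the claim.

The evaluation of $A_{b_n}(i_{\eta_n})$ passes through inaccessibles
$b_n=\kappa_0>\dots>\kappa_m$ and stops, since its result $b_{n+1}$ is not $0$.
All the $\kappa_j$ exceed $b_{n+1}$, so they lie outside $W$.

Suppose that some $\kappa_j$ is a generator. It is not of the form
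$i_{\gamma+1}$, since $w_{i_{\gamma+1}}$ is $(0,0)$ below $i_\gamma$. So it is a
limit generator. The first alternative of (\ref{word}) would lead to
$i_{\eta_n+1}\in W$. Hence the second applies, and $b_{n+1}$ is a generator.

In particular, if $b_n$ is a generator then so is $b_{n+1}$. If no term of the
trace were a generator, then no generator would occur in any of the evaluations.
By the claim and induction, all $b_n$ would then lie in $\cH$. This is
impossible, because they decrease.
\end{proof}

For a generator $b$ we have $\rL_b[\dot p]\prec N$. So, by Lemma \ref{noise},
every trace has limit $z$. This proves (T4).

\section{Genericity of the standard levels}\label{gen}

It remains to prove (T3). Let $z=p^\#$ and $o(z)=\infty$. Now the $i_\gamma$,
$\gamma>0$, are the Silver indiscernibles of $\rL[p]$. We consider only
countable indices and countable stages.

\subsection{The systems}

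For each limit $a<\om_1$ which is not treated, choose a cofinal set
$D_a\subseteq a$ of type $\om$ consisting of ordinals clear for $a$. Define
$e_a$ and $w_{i_a}$ from it as before. Then (\ref{eval}) defines $A_\kappa$ also
when $\ell(\kappa)=\infty$. The towers are not affected, since such functions
are never copied.

Let $\gS_\alpha$ be the system on $i_\alpha$ obtained by restricting these data
and replacing every label $\ge i_\alpha$ by $\infty$. Call a system on $\theta$
\emph{generic} if every true $q\in P_\theta$ has a true extension in every dense
open set $\cD\subseteq P_\theta$ from $\rL[p]$. The same then holds for sets
which are open and dense below $q$. The true conditions need not form a filter,
because a function can have several correct descriptions.

\begin{lemma}\label{descr}
Let $a$ be a limit ordinal and $\gamma\in D_a$. There is a correct word for
$i_a$ of length $i_\gamma$ whose symbols mention only ordinals $\le i_\gamma$.
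\end{lemma}

\begin{proof}
By induction on $\eta\le\gamma$ we find such a word of length $i_\eta$, made of
finitely many constant pieces. It suffices to find one symbol which is correct
on $[i_{\eta'},i_\eta)$ for some $\eta'<\eta$.

If $\eta$ is not a limit point of $D_a$, then $w_{i_a}$ itself is constant on
such an interval. Its value there mentions an ordinal $\le i_\gamma$, because
$\gamma\in D_a$. If $\eta$ is a limit point of $D_a$, then $a$ is treated. By
Lemma \ref{coh}, $\ell(i_\eta)<i_a$, and $A_{i_a}$ agrees with $A_{i_\eta}$ on a
final segment of $i_\eta$. Use the symbol $(1,i_\eta)$.
\end{proof}

\subsection{The induction}

\begin{lemma}\label{generic}
$\gS_\alpha$ is generic for every $\alpha<\om_1$.
\end{lemma}

\begin{proof}
The case $\alpha=0$ is trivial. Let $\theta=i_\alpha$, let $q\in P_\theta$ be
true in $\gS_\alpha$, and let $\cD\in\rL[p]$ be dense open.

\medskip
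\emph{Successor step: $\alpha=\gamma+1$.} Put $\nu=i_\gamma$. In $\gS_\alpha$
the label of each $\kappa\le\nu$ is at most $\nu$ or is $\infty$. If $\gamma>0$,
let $F$ consist of $\nu$ and, if some $a$ is treated at stage $\gamma$, of
$i_a$. If $\gamma=0$, let $F$ be empty. Every $\kappa$ with label $\nu$ is in
$F$.

The span of a point outside $F$ does not meet $F$. For $\nu$ this is clear, and
for $i_a$ it holds because $a$ is alive at $\gamma$. So we can add $F$ to
$\dom q$, with the true labels and empty words, and keep $q$ true. Assume that
this has been done.

In an extension of $q$ no new span contains $\nu$. Hence the cone below $q$ is
isomorphic in $\rL[p]$ to the product of the cone below $q^-$ in $P_\nu$ and the
cone below $q^+$ in $Q_\gamma$. Here $q^+$ is the part of $q$ above $\nu$, and
$q^-$ is the remaining part with the label $\nu$ changed to $\infty$. The
condition $q^-$ is true in $\gS_\gamma$, and $q^+$ is true in $\gS_\alpha$.
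Conversely, a pair $(r,k)$ below $(q^-,q^+)$ is true in $\gS_\alpha$ whenever $r$
is true in $\gS_\gamma$ and $k$ is true in $\gS_\alpha$.

By the size of $P_\nu$ and the closure of $Q_\gamma$, the set
\[
\cD^+=\{k\le q^+:\ \{r\le q^-:(r,k)\in\cD\}\text{ is dense below }q^-\}
\]
is open and dense below $q^+$. We find a true member of it.

Each $k^\gamma_n$ is true in $\gS_\alpha$. Indeed, its words are correct by
(\ref{eval}), and any other inaccessible of $(\nu,\theta)$ enters a later
$k^\gamma_m$, so its span avoids $\dom k^\gamma_n$. Choose $n$ such that
$\dom k^\gamma_n\supseteq\dom q^+$ and the words of $k^\gamma_n$ are at least as
long as those of $q^+$. Replace their initial segments by the words of $q^+$.
The result $k'$ is true, and $k'\le q^+$. Overwriting maps the cone below
$k^\gamma_n$ onto the cone below $k'$. It preserves truth, because correctness
of words is checked position by position. The $k^\gamma_m$ meet all dense open
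sets of $\rL[p]$, so the image of one of them is a true $k\in\cD^+$.

By the induction hypothesis there is $r\le q^-$, true in $\gS_\gamma$, with
$(r,k)\in\cD$. This pair is as required.

\medskip
\emph{Limit step.} We may assume that $\theta\in\dom q$. Choose
$\gamma\in D_\alpha$ so large that the words and labels of $q$, and its domain
apart from $\theta$, lie in $\rL_{i_\gamma}[p]$, and that $\cD$ is definable in
$\rL[p]$ from $p$ and indiscernibles outside $(i_\gamma,\theta)$. Using Lemma
\ref{descr}, lengthen the word of $q$ at $\theta$ to a correct word of length
$i_\gamma$ which mentions only ordinals $\le i_\gamma$.

Put $\theta'=i_{\gamma+1}$. Shifting the indiscernibles from $\theta'$ onwards
gives an elementary embedding $j:\rL[p]\to\rL[p]$ with critical point $\theta'$,
such that $j(\theta')=\theta$ and $\cD=j(\cD')$ for some dense open
$\cD'\subseteq P_{\theta'}$. On $P_{\theta'}$ the map $j$ merely renames the top
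coordinate $\theta'$ as $\theta$. In particular $q=j(q')$ for some
$q'\in P_{\theta'}$.

Let $\gS'$ be $\gS_{\gamma+1}$ with the top function $A_{\theta'}$ replaced by
$A_\theta\res\theta'$. Since $\gamma$ is clear for $\alpha$, the systems $\gS'$
and $\gS_\alpha$ give the same labels to all $\kappa<\theta'$. So symbols for
$\theta'$ have the same values at the top coordinates of the two systems. The
spans in $\gS_\alpha$ of points $\ge\theta'$ are contained in
$[\theta',\theta)$. Hence
\begin{equation}\label{transfer}
r\in P_{\theta'}\text{ is true in }\gS'\iff j(r)\text{ is true in }\gS_\alpha.
\end{equation}

Since $\gamma\in D_\alpha$, the function $A_\theta$ copies $A_{\theta'}$ on
$[i_\gamma,\theta')$. So $\gS'$ and $\gS_{\gamma+1}$ differ only in the top
function below $i_\gamma$, and no symbol refers to the top function. Let $q''$
be $q'$ with its top word replaced by the constant word $(0,0)$ of length
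$i_\gamma$. Then $q''$ is true in $\gS_{\gamma+1}$. Overwriting takes extensions
of $q''$ true in $\gS_{\gamma+1}$ to extensions of $q'$ true in $\gS'$. Apply the
induction hypothesis for $\gamma+1$ to the preimage of $\cD'$ under overwriting.
We get $r\le q'$ in $\cD'$ which is true in $\gS'$. By (\ref{transfer}), $j(r)$ is
a true extension of $q$ in $\cD$.
\end{proof}

Now fix $\alpha<\om_1$. The poset $P_{i_\alpha}$ has only countably many subsets
in $\rL[p]$. Starting from the empty condition, Lemma \ref{generic} gives a
decreasing sequence of true conditions which generates a filter $G$ generic over
$\rL[p]$. This filter specifies every label of $\gS_\alpha$, and a correct symbol
for every $A_\kappa(\xi)$. So $\gS_\alpha$ is recovered in $\rL[p][G]$ by
recursion on $\kappa$. The structure $\gA_\alpha(z)$ is defined from $\gS_\alpha$
and $\rL_{i_\alpha}[p]$, so it lies in $\rL[p][G]$ as well.

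Thus (T3) holds, and Theorems \ref{towers} and \ref{main} are proved.\qed

\end{document}
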